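\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ocan}{\Omega^{\mathrm{can}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
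\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The palindromicity conjecture for mutation loops]{Non-symmetrizable Weyl groups and the palindromicity conjecture for mutation loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishibashi and Kano conjectured that every presentation matrix of a mutation loop has the same characteristic polynomial, and hence the same spectral radius, as its inverse. We disprove both assertions in every rank at least $8$. For this purpose, we embed the Weyl group of an arbitrary indecomposable generalized Cartan matrix, symmetrizable or not, in the cluster modular group of a quiver. Up to a self-reciprocal factor, every monic integer polynomial with constant term $\pm1$ then occurs as a characteristic polynomial. We compute the algebraic entropies of the $\mathcal A$- and $\mathcal X$-transformations of these loops, which can be different, and we determine the tropical signs for a family of Coxeter elements. We also prove, without the conjecture, that the two entropies agree for loops which are sign-stable on the union of the positive and negative orthants.
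\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
A \emph{mutation loop} is a sequence of mutations and permutations which takes an exchange matrix $B$ back to itself. Mutation loops represent the elements of the cluster modular group \cite{FG09}. Each loop $\gamma$ defines two birational maps, the $\mathcal A$- and $\mathcal X$-transformations, and a piecewise linear map, the tropicalization of the latter. Near a point $\bu$ at which no tropical sign vanishes, this piecewise linear map is given by an integer matrix $E=E_\gamma(\bu)$, called a \emph{presentation matrix}. We write $\check E=(E^{-1})^{\top}$. When $\bu$ is positive, $E$ and $\check E$ are the $C$-matrix and the $G$-matrix of $\gamma$ \cite{FZ07,NZ12}.

In \cite{IK21}, Ishibashi and Kano introduced \emph{sign stability} as a cluster analogue of the pseudo-Anosov property. For a sign-stable loop, they bounded the algebraic entropies $\cE^a$ and $\cE^x$ of the two birational maps in terms of the spectral radii $\rho(E)$ and $\rho(\check E)$ of the stable presentation matrix. Their bounds give the formula $\cE^a=\cE^x=\log\rho(E)$ under the following conjecture.

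\begin{conjecture}[{Palindromicity conjecture, \cite[Section 3]{IK21}}]\label{conj}
For every presentation matrix $E$ of a mutation loop, the characteristic polynomials of $E$ and $\check E$ agree up to sign. In particular, $\rho(E)=\rho(\check E)$.
\end{conjecture}

The conjecture holds when $B$ is invertible, since $E$ is then symplectic. It also holds for mapping classes of punctured surfaces, which permute a basis of $\ker B$; see \cite{IK21,IK20}. We show that it fails in general.

\begin{theorem}[Corollary~\ref{cor:counter}]
For every $N\geq 8$, there are a connected quiver with $N$ vertices and no multiple arrows, and a mutation loop of it, for which the first assertion of Conjecture~\ref{conj} fails for every presentation matrix. For one of these matrices, $\rho(E)=3.49\ldots$ and $\rho(\check E)=2.91\ldots$.
\end{theorem}

Our approach to tropical signs in Section~\ref{sec:signs} comes from the work of Akagi and Chen \cite{AC25} on cluster-cyclic matrices of rank $3$. They showed that the $C$-matrices are governed by quasi-Cartan matrices, so that the $c$-vectors behave like real roots. They also determined all the tropical signs by an induction which carries a monotonicity inequality along with the signs. For the counterexamples, we attach a root to a whole oriented cycle of the quiver, and we use the reflection along such a cycle from \cite{ILP19,GS18,MOT23}. The main observation is that the resulting Cartan matrix need not be symmetrizable, although $B$ is skew-symmetric. This extends the realization of symmetrizable Weyl groups by Inoue, Ishibashi and Oya \cite{IIO21} as follows.

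\begin{theorem}[Theorem~\ref{thm:weyl}]
Let $A$ be an indecomposable generalized Cartan matrix of size at least $2$. Then, there is a connected quiver whose cluster modular group contains the Weyl group $\cW(A)$, and $\cW(A)$ acts on a sublattice of $\ker B$ as on its root lattice.
\end{theorem}

As a consequence, the failure of Conjecture~\ref{conj} can be prescribed arbitrarily.

\begin{theorem}[Theorem~\ref{thm:universal}]
For every $d\geq2$, there is a connected quiver with the following property. For every monic $P\in\Z[\lambda]$ of degree $d$ with $P(0)=\pm1$, there is a mutation loop such that the characteristic polynomial of each of its presentation matrices is $P$ times a self-reciprocal polynomial.
\end{theorem}

We denote by $\gamma_w$ a loop which represents $w\in\cW(A)$, and by $\rho(w)$ the spectral radius of $w$ on the root lattice. The two entropies of this loop can be computed exactly.

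\begin{theorem}[Theorem~\ref{thm:entropy}]
We have $\cE^a(\gamma_w)=\log\rho(w^{-1})$ and $\cE^x(\gamma_w)=\log\max\{\rho(w),\rho(w^{-1})\}$. In particular, the two entropies of a mutation loop can be different.
\end{theorem}

Next, we adapt the induction of \cite{AC25} to cycles. It shows that the conjecture also fails for the $C$-matrices of an infinite green sequence.

\begin{theorem}[Theorem~\ref{thm:green} and Corollary~\ref{cor:green}]
Suppose that $\gcd(a_{st},a_{ts})\geq2$ whenever $s\neq t$ and $a_{st}\neq0$, and let $w$ be a Coxeter element. Then, $\gamma_w$ is sign-stable on the positive orthant, all its tropical signs there are positive, and its stable matrix satisfies $\rho(E)=\rho(w)$ and $\rho(\check E)=\rho(w^{-1})$.
\end{theorem}

Lastly, we return to the setting of the entropy bounds in \cite{IK21}, where sign stability is required on the union $\Ocan$ of the positive and negative open orthants. Part of the expected formula holds there unconditionally.

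\begin{theorem}[Theorem~\ref{thm:stable}]
If $\gamma$ is sign-stable on $\Ocan$, then $\cE^a(\gamma)=\cE^x(\gamma)=\log\rho(\check E)\geq\log\rho(E)$. Equality holds if the reversed loop is also sign-stable on $\Ocan$.
\end{theorem}

The sections are arranged as follows. Section~\ref{sec:pre} fixes the notation and reduces Conjecture~\ref{conj} to the action on $\ker B$ (Lemma~\ref{lem:kernel}). Section~\ref{sec:weyl} constructs the quivers and their Weyl group symmetries. Section~\ref{sec:char} contains the counterexamples, and Section~\ref{sec:entropy} computes their entropies. In Section~\ref{sec:signs}, we determine the tropical signs for Coxeter elements. Section~\ref{sec:stable} treats the loops which are sign-stable on $\Ocan$.

\section*{Conventions}
\begin{itemize}
\item We write $[a]_+=\max(a,0)$, entrywise for vectors and matrices. Inequalities between vectors are entrywise.
\item The matrix $X^{k\bullet}$ (resp.\ $X^{\bullet k}$) is obtained from $X$ by replacing all entries outside the $k$th row (resp.\ column) with $0$. The matrix $J_k$ is the identity matrix with its $k$th diagonal entry replaced with $-1$.
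\item We denote by $\chi_X(\lambda)$ the monic characteristic polynomial of $X$, and by $\rho(X)$ its spectral radius. For invertible $X$, we set $\check X=(X^{-1})^\top$.
\item A polynomial $P$ with $P(0)\neq0$ is \emph{self-reciprocal} if its multiset of roots is invariant under $\lambda\mapsto\lambda^{-1}$. Thus, $\chi_X=\chi_{\check X}$ if and only if $\chi_X$ is self-reciprocal. This holds if $X$ preserves a nondegenerate bilinear form.
\item The \emph{growth rate} of a sequence of matrices is $\gr(X_q)=\max\{1,\limsup_{q}\|X_q\|^{1/q}\}$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Mutation loops and presentation matrices}\

Let $B=(b_{ij})$ be an $N\times N$ skew-symmetric integer matrix. We identify it with the quiver having $[b_{ij}]_+$ arrows from $i$ to $j$. We always assume that this quiver is connected and that $N\geq2$. For a vertex $k$ and a sign $\varepsilon$, set
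\[
E_{k,\varepsilon}=J_k+[\varepsilon B]_+^{k\bullet}.
\]
Then, $E_{k,\varepsilon}^2=I$, and the mutation $\mu_k(B)=E_{k,\varepsilon}^\top BE_{k,\varepsilon}$ does not depend on $\varepsilon$. The mutation $\mu_k$ also acts on cluster variables $(x_i)$, on $y$-variables $(y_i)$, and on row vectors $\bu=(u_i)\in\R^N$. For $j\neq k$, it is given by
\begin{align}
x_k'&=x_k^{-1}\Bigl(\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}\Bigr), & x_j'&=x_j,\label{eq:x}\\
y_k'&=y_k^{-1}, & y_j'&=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}},\label{eq:y}\\
u_k'&=-u_k, & u_j'&=u_j+[\sign(u_k)b_{kj}]_+u_k.\label{eq:u}
\end{align}
The rule \eqref{eq:u} is the tropicalization of \eqref{eq:y} with respect to $\min$. It reads $\bu'=\bu E_{k,\varepsilon}$ whenever $\varepsilon u_k\geq0$. We call $\sign(u_k)$ the \emph{tropical sign} of the step. Recall that the monomials $\hat y_j=\prod_ix_i^{b_{ij}}$ mutate by \eqref{eq:y}, see \cite{FZ07}.

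\begin{definition}[\emph{Mutation loop}]
A \emph{mutation loop} $\gamma$ of $B$ is a finite sequence of mutations and transpositions of labels, applied from left to right, which takes $B$ to $B$. It defines field automorphisms $\varphi^a_\gamma$ of $\Q(x_1,\dots,x_N)$ and $\varphi^x_\gamma$ of $\Q(y_1,\dots,y_N)$, which send each initial variable to the final variable with the same label. It also defines a piecewise linear homeomorphism $T_\gamma$ of $\R^N$ by \eqref{eq:u}.
\end{definition}

For a concatenation, we have $\varphi^a_{\gamma\gamma'}=\varphi^a_\gamma\circ\varphi^a_{\gamma'}$, and similarly for $\varphi^x$. We regard the \emph{cluster modular group} as the group formed by all $\varphi^a_\gamma$.

\begin{definition}[\emph{Presentation matrix and sign stability}, \cite{IK21}]
A point $\bu$ is \emph{strict} for $\gamma$ if all its tropical signs along $\gamma$ are nonzero. In this case, the \emph{presentation matrix} $E_\gamma(\bu)$ is the product, from left to right, of the matrices $E_{k,\varepsilon}$ of the mutations, taken with these signs, and of the matrices of the transpositions. Thus, $T_\gamma$ is right multiplication by $E_\gamma(\bu)$ near $\bu$.

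The loop $\gamma$ is \emph{sign-stable} on a set $\Omega\subset\R^N\setminus\{0\}$ if there is a sequence of nonzero signs which, for each $\bu\in\Omega$, is the sign sequence of $T_\gamma^q(\bu)$ for all large $q$. The corresponding presentation matrix is called the \emph{stable matrix}. We set $\Ocan=\R_{>0}^N\cup\R_{<0}^N$.
\end{definition}

Our matrices differ from those of \cite{IK21} by transposition, which does not affect any statement below.

\subsection{The action on the kernel}\

Let $K=\ker B$, a space of column vectors. Let $L=\{\bu\mid \bu K=0\}$, which is the row space of $B$. Each $\kappa\in K$ defines a grading by $\deg_\kappa x_i=\kappa_i$.

\begin{lemma}\label{lem:kernel}
Let $\gamma$ be a mutation loop.
\begin{enumerate}
\item[$(a)$] All presentation matrices $E$ of $\gamma$ preserve $K$ and have the same restriction $M_\gamma\in\mathrm{GL}(K)$. Moreover, $M_{\gamma\gamma'}=M_\gamma M_{\gamma'}$.
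\item[$(b)$] The polynomial $\chi_E/\chi_{M_\gamma}$ is self-reciprocal.
\item[$(c)$] For $\kappa\in K\cap\Z^N$, every cluster variable is homogeneous for $\deg_\kappa$, and
\[
\deg_\kappa\varphi^a_\gamma(x_i)=(M_\gamma^{-1}\kappa)_i,\qquad \varphi^x_\gamma(y^\kappa)=y^{M_\gamma\kappa},\qquad T_\gamma(\bu)\kappa=\bu M_\gamma\kappa .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $\kappa\in K$, we have $\sum_j[b_{kj}]_+\kappa_j=\sum_j[-b_{kj}]_+\kappa_j$. Hence, $\kappa'=E_{k,\varepsilon}\kappa$ is independent of $\varepsilon$, and it lies in $\ker\mu_k(B)$. The same equality shows that $x_k'$ is homogeneous of degree $\kappa_k'$ and that $(y')^{\kappa'}=y^\kappa$. We also have $\bu'\kappa'=\bu\kappa$, since $E_{k,\varepsilon}^2=I$. Composing these statements along $\gamma$ gives $(a)$ and $(c)$. Since $E^\top BE=B$, the map induced by $E$ on $\R^N/K$ preserves a nondegenerate form. This gives $(b)$.
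\end{proof}

\subsection{$C$-, $G$- and $F$-matrices}\

Consider a sequence of mutations and transpositions from $B$ to $B'=(b'_{ij})$, with final variables $x_j'$ and $y_j'$. Let $C=(\bc_j)$ and $G=(\bg_j)$ be its $C$- and $G$-matrices, and let $F_j(y)$ be its $F$-polynomials \cite{FZ07}. The \emph{$F$-matrix} $F=(\bff_j)$ has entries $f_{ij}=\deg_{y_i}F_j$. We denote by $C^-=(\bc_j^-)$ the $C$-matrix of the same sequence for the initial matrix $-B$. We need the following known facts.

\begin{proposition}\label{prop:facts}
The following statements hold.
\begin{enumerate}
\item[$(a)$] \textup{\cite{FZ07,DWZ10,LS15}} The vectors $\bc_j$ are nonzero and sign-coherent. Each $F_j$ has nonnegative coefficients and constant term $1$, and
\[
x_j'=x^{\bg_j}F_j(\hat y),\qquad y_j'=y^{\bc_j}\prod_iF_i(y)^{b'_{ij}}.
\]
Under one more mutation at $k$, the product of the old and the new $F_k$ is
\[
y^{[\bc_k]_+}\prod_iF_i^{[b'_{ik}]_+}+y^{[-\bc_k]_+}\prod_iF_i^{[-b'_{ik}]_+}.
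\]
\item[$(b)$] \textup{\cite{NZ12}} We have $G=\check C$. Moreover, $C^{-1}$ is the matrix $C^-$ of the reversed sequence from $B'$ to $B$.
\item[$(c)$] \textup{\cite{FG19}} We have $C^-=C+FB'$.
\item[$(d)$] \textup{\cite{CL20}, \cite[Corollary 5.5]{DWZ10}} If $-d_{ij}$ is the least exponent of $x_i$ in the Laurent polynomial $x_j'$, then $-1\leq d_{ij}\leq f_{ij}$.
\item[$(e)$] \textup{\cite{CKQ24}} The $F$-polynomials of distinct non-initial cluster variables are distinct and irreducible.
\end{enumerate}
\end{proposition}

By sign-coherence, \eqref{eq:u} sends $\bu$ to $\bu C$ if $\bu\geq0$, and to $\bu C^-$ if $\bu\leq0$. In particular, the tropical signs along a given sequence are constant on each of the two open orthants.

\section{Weyl groups arising from balanced cycles}\label{sec:weyl}
In this section, we first recall the reflection along an oriented cycle. Then, we join several cycles so as to obtain a given generalized Cartan matrix.

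\subsection{The reflection along a balanced cycle}

\begin{definition}[\emph{Balanced cycle}]\label{def:cycle}
Let $Z$ be a set of $m\geq2$ vertices, labeled by $1,\dots,m$ modulo $m$. We call $Z$ a \emph{balanced cycle} if
\[
b_{ij}=\delta_{j,i+1}-\delta_{j,i-1}\quad(i,j\in Z),\qquad \sum_{i\in Z}b_{vi}=0\quad(v\notin Z).
\]
For $m=2$, this means that there are no arrows inside $Z$. The \emph{root} of $Z$ is $\alpha_Z=\sum_{i\in Z}\be_i\in K$. The \emph{height function} of a vertex $v\notin Z$ is the unique function $h_v\colon Z\to\Z_{\geq0}$ such that
\[
h_v(i)-h_v(i-1)=b_{vi},\qquad \min_i h_v(i)=0 .
\]
The \emph{potential} of $Z$ is the Laurent polynomial
\begin{equation}\label{eq:W}
W_Z=\sum_{i\in Z}\frac{1}{x_ix_{i+1}}\prod_{v\notin Z}x_v^{h_v(i)}.
\end{equation}
Lastly, we define the sequence $\gamma_Z=\mu_1\mu_2\cdots\mu_{m-1}\,(m-1\ \ m)\,\mu_{m-1}\cdots\mu_2\mu_1$.
\end{definition}

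\begin{lemma}\label{lem:cycle}
Let $Z$ be a balanced cycle.
\begin{enumerate}
\item[$(a)$] The sequence $\gamma_Z$ is a mutation loop. It sends $x_i$ to $x_iW_Z$ for $i\in Z$, and it fixes $x_v$ for $v\notin Z$.
\item[$(b)$] Suppose that $u_i>0$ for all $i\in Z$. Then, all tropical signs of $\bu$ along $\gamma_Z$ are positive, and $T_{\gamma_Z}$ acts by
\[
u_i\mapsto-u_{i+1}\quad(i\in Z),\qquad u_v\mapsto u_v+\sum_{i\in Z}h_v(i)u_{i+1}\quad(v\notin Z).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $m$. Let $P=x_1x_1'$ be the exchange binomial at the vertex $1$.

Let $m=2$. Then, $h_v(1)=[b_{v1}]_+$ and $h_v(2)=[-b_{v1}]_+$, so $W_Z=P/(x_1x_2)$. The columns $1$ and $2$ of $\mu_1(B)$ are equal. Hence, the transposition fixes $\mu_1(B)$, and $\gamma_Z$ is a loop. The three steps give
\[
(x_1,x_2)\mapsto(P/x_1,x_2)\mapsto(x_2,P/x_1)\mapsto(P/x_2,P/x_1)=(x_1W_Z,x_2W_Z).
\]
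They also give $(u_1,u_2)\mapsto(-u_1,u_2)\mapsto(u_2,-u_1)\mapsto(-u_2,-u_1)$. Under the assumption of $(b)$, the two mutations have positive signs, and they add $h_v(2)u_1$ and $h_v(1)u_2$ to $u_v$.

Let $m\geq3$, and set $B'=\mu_1(B)$ and $l_v=\min\{h_v(m),h_v(1)\}$. We have $b'_{m2}=b_{m2}+1$, $b'_{1m}=1$, $b'_{12}=-1$, and
\[
b'_{v2}=b_{v2}+[b_{v1}]_+=h_v(2)-l_v,\qquad b'_{vm}=b_{vm}-[-b_{v1}]_+=l_v-h_v(m-1).
\]
Therefore, $Z'=(2,\dots,m)$ is a balanced cycle of $B'$. Its height functions satisfy $h'_v(m)=l_v$ and $h'_1(m)=1$. For $2\leq i\leq m-1$, they satisfy $h'_v(i)=h_v(i)$ and $h_1'(i)=0$. The terms $i=m$ and $i=1$ of \eqref{eq:W} add up to
\[
\frac{P}{x_mx_1x_2}\prod_v x_v^{l_v}=\frac{x_1'}{x_mx_2}\prod_vx_v^{l_v}.
\]
Thus, $W_{Z'}=W_Z$. By the induction hypothesis, $\gamma_Z=\mu_1\gamma_{Z'}\mu_1$ is a loop. Its middle part multiplies $x_2,\dots,x_m$ by $W_Z$ and fixes $x_1'$ and all $x_v$. Each monomial of $P$ has degree one in $x_2,\dots,x_m$. Hence, the last mutation produces $PW_Z/x_1'=x_1W_Z$. This proves $(a)$.

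For $(b)$, the first mutation replaces $(u_1,u_2)$ with $(-u_1,u_1+u_2)$ and adds $(h_v(m)-l_v)u_1$ to $u_v$. Next, $\gamma_{Z'}$ has positive signs by the induction hypothesis. After it, the coordinates on $Z$ are
\[
(u_2,\,-u_3,\dots,-u_m,\,-u_1-u_2),
\]
and $l_v(u_1+u_2)+\sum_{i=2}^{m-1}h_v(i)u_{i+1}$ has been added to $u_v$. So, the last mutation has a positive sign. It changes the first and the last coordinates on $Z$ to $-u_2$ and $-u_1$, and it adds $(h_v(1)-l_v)u_2$ to $u_v$. The three contributions to $u_v$ have the stated sum.
\end{proof}

\begin{remark}
Lemma~\ref{lem:cycle} is essentially known, and the proof is included to fix our conventions. The sequence $\gamma_Z$ is the maximal green sequence of an oriented cycle in \cite{Buc16}. Its birational action is studied in \cite{ILP19,GS18,IIO21} and, for general cycle subgraphs, in \cite{MOT23}.
\end{remark}

\subsection{The quiver of a generalized Cartan matrix}\

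Let $A=(a_{st})$ be an $n\times n$ generalized Cartan matrix. That is, $a_{ss}=2$, the other entries are nonpositive integers, and $a_{st}=0$ if and only if $a_{ts}=0$. We call $s\neq t$ \emph{adjacent} if $a_{st}\neq0$. We assume that $A$ is indecomposable and that $n\geq2$. The Weyl group $\cW(A)$ is generated by $r_1,\dots,r_n$, and it acts faithfully on the root lattice and on the coroot lattice by
\[
r_s(\alpha_t)=\alpha_t-a_{st}\alpha_s,\qquad r_s(\alpha_t^\vee)=\alpha_t^\vee-a_{ts}\alpha_s^\vee .
\]
It is the Coxeter group in which $r_sr_t$ has order $2,3,4,6$ if $a_{st}a_{ts}=0,1,2,3$ respectively, and infinite order otherwise \cite[Chapter 3]{Kac90}. The symbols $\chi_w$ and $\rho(w)$ always refer to the action on the root lattice.

\begin{definition}[\emph{The quiver $Q(A)$}]\label{def:QA}
For adjacent $s,t$, set
\[
k_{st}=k_{ts}=\gcd(a_{st},a_{ts})>0,\qquad p_{st}=-a_{st}/k_{st}.
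\]
Choose integers $m_s\geq2\max_t p_{ts}$, where $t$ runs over the indices adjacent to $s$. The quiver $Q(A)$ consists of disjoint cycles $Z_s=\{(s,1),\dots,(s,m_s)\}$, with inner arrows as in Definition~\ref{def:cycle}. For adjacent $s,t$, the cycles are joined by
\begin{equation}\label{eq:coupling}
b_{(t,j),(s,i)}=\sign(t-s)\,(-1)^{i+j}\,k_{st}\qquad(1\leq i\leq2p_{ts},\ 1\leq j\leq 2p_{st}).
\end{equation}
All other entries are zero. We call $Q(A)$ \emph{minimal} if $m_s=2\max_tp_{ts}$ for all $s$.
\end{definition}

This matrix is skew-symmetric, the quiver is connected, and each $Z_s$ is a balanced cycle. We identify $\alpha_s$ with $\alpha_{Z_s}\in K$, and we write $W_s=W_{Z_s}$ and $\gamma_s=\gamma_{Z_s}$. For each $w\in\cW(A)$, we fix an expression $w=r_{s_1}\cdots r_{s_l}$ and set $\gamma_w=\gamma_{s_1}\cdots\gamma_{s_l}$.

\begin{lemma}\label{lem:cartan}
For all $s,t$, we have $\deg_{\alpha_t}W_s=-a_{st}$.
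\end{lemma}
\begin{proof}
This is clear from \eqref{eq:W} unless $s$ and $t$ are adjacent. In the adjacent case, let $g$ be the indicator function of $\{1,3,\dots,2p_{ts}-1\}$ on $Z_s$. Then, $g(i)-g(i-1)$ equals $(-1)^{i+1}$ for $1\leq i\leq2p_{ts}$, and it vanishes otherwise. By \eqref{eq:coupling}, the height functions of $(t,1),\dots,(t,2p_{st})$ on $Z_s$ alternate between $k_{st}g$ and $k_{st}(1-g)$. Those of the other vertices of $Z_t$ are zero. Hence, their sum is the constant $k_{st}p_{st}=-a_{st}$.
\end{proof}

\begin{theorem}\label{thm:weyl}
For the quiver $Q(A)$, the following statements hold.
\begin{enumerate}
\item[$(a)$] The map $M_{\gamma_w}$ acts as $w$ on $K_0=\bigoplus_s\R\alpha_s$, and trivially on $K/K_0$.
\item[$(b)$] The assignment $w\mapsto\varphi^a_{\gamma_w}$ is an injective homomorphism from $\cW(A)$ to the cluster modular group.
\item[$(c)$] The map $T_{\gamma_w}$ fixes every point of $L$.
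\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:cycle}~$(a)$, the potential $W_s$ is a ratio of two cluster variables. So, it is homogeneous for every $\kappa\in K$. Lemma~\ref{lem:kernel}~$(c)$ gives
\[
M_{\gamma_s}^{-1}\kappa=\kappa+(\deg_\kappa W_s)\,\alpha_s .
\]
By Lemma~\ref{lem:cartan}, this map is an involution which restricts to $r_s$ on $K_0$. This proves $(a)$.

Lemma~\ref{lem:cycle}~$(a)$ also shows that
\begin{equation}\label{eq:scaling}
\varphi^a_{\gamma_s}(f)=f\,W_s^{\deg_{\alpha_s}f}
\end{equation}
for every Laurent polynomial $f$ which is homogeneous for $\alpha_s$. Let $\Lambda$ be the free abelian group on symbols $[x_i]$ and $[W_t]$, and let $\delta_s\colon\Lambda\to\Z$ be given by $\deg_{\alpha_s}$. The evaluation map $\Lambda\to\Q(x)^\times$ intertwines the reflection $\xi\mapsto\xi+\delta_s(\xi)[W_s]$ with $\varphi^a_{\gamma_s}$. If $s\neq t$ and $a_{st}a_{ts}\leq3$, then $\Lambda\otimes\Q$ is the direct sum of $\ker\delta_s\cap\ker\delta_t$ and the plane spanned by $[W_s]$ and $[W_t]$. The two reflections fix the first summand, and they act on the second as on the span of $\alpha_s^\vee$ and $\alpha_t^\vee$. Hence, the Coxeter relations hold. The resulting homomorphism is injective, since $\varphi^a_{\gamma_w}$ determines $M_{\gamma_w}$. This proves $(b)$.

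Since $\alpha_s\in K$, every $\hat y_j$ has degree zero for $\alpha_s$. By \eqref{eq:scaling}, it is fixed by $\varphi^a_{\gamma_w}$. In other words, the subtraction-free map obtained by composing \eqref{eq:y} along $\gamma_w$ fixes the tuple $(\hat y_j)$. We tropicalize this identity at $x_i=v_i$, for an arbitrary row vector $\mathbf v$. We obtain $T_{\gamma_w}(\mathbf vB)=\mathbf vB$, which is $(c)$.
\end{proof}

\begin{remark}
In \cite[Theorem 1]{IIO21}, the corresponding result is proved for symmetrizable $A$, by using weighted quivers when $A$ is not symmetric. Here, $B$ is always skew-symmetric. The asymmetry of $A$ comes from \eqref{eq:coupling}: the integer $2p_{st}$ counts the sign changes along $Z_t$ of a row indexed by $Z_s$, and it can be chosen independently of $2p_{ts}$.
\end{remark}

\section{Characteristic polynomials of presentation matrices}\label{sec:char}
In this section, we apply Theorem~\ref{thm:weyl} to Conjecture~\ref{conj}.

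\begin{theorem}\label{thm:char}
Let $w\in\cW(A)$, and let $N$ be the number of vertices of $Q(A)$.
\begin{enumerate}
\item[$(a)$] For every presentation matrix $E$ of $\gamma_w$, the polynomial $\chi_E$ is $\chi_w$ times a self-reciprocal polynomial. In particular, $\chi_E=\chi_{\check E}$ if and only if $\chi_w$ is self-reciprocal.
\item[$(b)$] There is a presentation matrix $E_0$ of $\gamma_w$ such that $\chi_{E_0}(\lambda)=(\lambda-1)^{N-n}\chi_w(\lambda)$. In particular, $\rho(E_0)=\rho(w)$ and $\rho(\check E_0)=\rho(w^{-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The claim $(a)$ follows from Lemma~\ref{lem:kernel}~$(b)$ and Theorem~\ref{thm:weyl}~$(a)$.

For $(b)$, we first find a strict point in $L$. By the proof of Lemma~\ref{lem:kernel}, each step of $\gamma_w$ maps the row space of one exchange matrix homeomorphically onto that of the next. No coordinate vanishes identically on such a row space, because all the quivers along $\gamma_w$ are connected. Therefore, the points of $L$ which are not strict form a finite union of nowhere dense subsets of $L$.

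Take a strict point $\bu\in L$ and set $E_0=E_{\gamma_w}(\bu)$. Right multiplication by $E_0$ agrees with $T_{\gamma_w}$ near $\bu$. By Theorem~\ref{thm:weyl}~$(c)$, it is the identity on $L$. On $\R^N/L=K^*$, it is dual to $M_{\gamma_w}$. This gives the formula for $\chi_{E_0}$. Note that $\rho(w^{\pm1})\geq1$, since $\det w=\pm1$.
\end{proof}

\begin{example}\label{ex:main}
For an integer $k\geq1$, consider the non-symmetrizable matrix
\[
A_k=\begin{pmatrix}2&-k&-k\\-2k&2&-k\\-k&-k&2\end{pmatrix}.
\]
For $k=1$, its Weyl group is one of the triangle groups of Kac and Vinberg \cite{KV67}. The minimal quiver $Q(A_k)$ has the cycles $Z_1=(1,2,3,4)$, $Z_2=(5,6)$ and $Z_3=(7,8)$, and
\[
B=\left(\begin{array}{cccc|cc|cc}
0&1&0&-1&-k&k&-k&k\\
-1&0&1&0&k&-k&k&-k\\
0&-1&0&1&-k&k&0&0\\
1&0&-1&0&k&-k&0&0\\\hline
k&-k&k&-k&0&0&-k&k\\
-k&k&-k&k&0&0&k&-k\\\hline
k&-k&0&0&k&-k&0&0\\
-k&k&0&0&-k&k&0&0
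\end{array}\right).
\]
For $k=1$, the potentials are
\begin{gather*}
W_1=\frac{x_5x_7}{x_1x_2}+\frac{x_6x_8}{x_2x_3}+\frac{x_5x_8}{x_3x_4}+\frac{x_6x_8}{x_4x_1},\\
W_2=\frac{x_1x_3x_8+x_2x_4x_7}{x_5x_6},\qquad W_3=\frac{x_1x_5+x_2x_6}{x_7x_8}.
\end{gather*}
Observe that $W_1$ has degree $1$ in the variables of $Z_2$, whereas $W_2$ has degree $2$ in those of $Z_1$. Take $w=r_3r_2r_1$, so that
\[
\gamma_w=\mu_7\,(7\ 8)\,\mu_7\cdot\mu_5\,(5\ 6)\,\mu_5\cdot\mu_1\mu_2\mu_3\,(3\ 4)\,\mu_3\mu_2\mu_1 .
\]
Multiplying the three reflections gives $\operatorname{tr}w=2k^3+4k^2-3$, $\operatorname{tr}w^{-1}=k^3+4k^2-3$ and $\det w=-1$. Hence,
\[
\chi_w(\lambda)=\lambda^3-(2k^3+4k^2-3)\lambda^2-(k^3+4k^2-3)\lambda+1 .
\]
For $k=1$, this is $\lambda^3-3\lambda^2-2\lambda+1$, with roots in $(-1,-\frac12)$, $(\frac13,\frac12)$ and $(3,4)$. Thus, $\rho(w)>3>\rho(w^{-1})$. Numerically, $\rho(w)=3.49\ldots$ and $\rho(w^{-1})=2.91\ldots$. For $k=2$, it is $\lambda^3-29\lambda^2-21\lambda+1$, with roots in $(-1,-\frac12)$, $(\frac1{23},\frac1{22})$ and $(29,30)$.
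\end{example}

\begin{corollary}\label{cor:counter}
For every $N\geq8$, there are a connected quiver with $N$ vertices and no multiple arrows, and a mutation loop of it, such that $\chi_E\neq\pm\chi_{\check E}$ for every presentation matrix $E$. Moreover, $\rho(E)>3>\rho(\check E)$ for one of these matrices. Thus, both assertions of Conjecture~\ref{conj} are false.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:char} to $A_1$ and $w=r_3r_2r_1$, with $(m_1,m_2,m_3)=(N-4,2,2)$.
\end{proof}

\begin{remark}
In \cite{AC25}, every $C$-matrix of a cluster-cyclic matrix of rank $3$ is shown to be a congruence between two symmetrized quasi-Cartan companions. By contrast, the $C$-matrix of the loop in Corollary~\ref{cor:counter} does not preserve any nondegenerate bilinear form.
\end{remark}

Next, we show that unimodularity is the only restriction on the factor which is not self-reciprocal.

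\begin{theorem}\label{thm:universal}
For every $d\geq2$, there is a connected quiver with at most $20d^2$ vertices which has the following property. For every $M\in\mathrm{GL}_d(\Z)$, there is a mutation loop such that, for each of its presentation matrices $E$, the polynomial $\chi_E$ is $\chi_M$ times a self-reciprocal polynomial. Here, $\chi_M$ can be any monic integer polynomial of degree $d$ with constant term $\pm1$.
\end{theorem}
\begin{proof}
Consider the $d^2$ pairs $(v_s,f_s)$ of the form $(\be_i,2\be_i^*)$ or $(\be_i,2\be_i^*+\be_j^*)$ with $j\neq i$. They define reflections $\sigma_s(v)=v-f_s(v)v_s$ of $\Z^d$. These generate $\mathrm{GL}_d(\Z)$, since they yield all sign changes and all elementary transvections. Set $X_{st}=f_s(v_t)\in\{0,1,2\}$.

We define a generalized Cartan matrix $A$ with indices $(s,1)$ and $(s,2)$. Its diagonal $2\times2$ blocks are $2I$, and its $(s,t)$ block for $s\neq t$ is
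\[
\begin{pmatrix}-3+X_{st}&-3-X_{st}\\-3&-3\end{pmatrix}.
\]
It is indecomposable, and the entries of these blocks lie between $-5$ and $-1$. So, the minimal quiver $Q(A)$ has at most $20d^2$ vertices.

Let $V$ be the real span of the simple roots, and view the coroots as linear forms on $V$ through $A$. The element $R_s=r_{(s,1)}r_{(s,2)}$ acts by
\[
R_s(\kappa)=\kappa-\alpha_{s,1}^\vee(\kappa)\alpha_{s,1}-\alpha_{s,2}^\vee(\kappa)\alpha_{s,2}.
\]
Define a surjection $\pi\colon V\to\R^d$ by $\pi(\alpha_{t,1})=v_t$ and $\pi(\alpha_{t,2})=-v_t$. The definition of $A$ gives $\alpha_{s,1}^\vee-\alpha_{s,2}^\vee=f_s\circ\pi$. Hence, $\pi R_s=\sigma_s\pi$.

Let $U\subset\ker\pi$ be the span of the vectors $\beta_t=\alpha_{t,1}+\alpha_{t,2}$. For $\kappa\in\ker\pi$, we have $R_s(\kappa)-\kappa\in\R\beta_s$. So, $R_s$ preserves $U$ and acts trivially on $\ker\pi/U$. Moreover, $R_s(\beta_s)=-\beta_s$, and $R_s(\beta_t)=\beta_t+6\beta_s$ for $t\neq s$. Thus, $R_s|_U$ is the orthogonal reflection for the symmetric form with $(\beta_s,\beta_s)=2$ and $(\beta_s,\beta_t)=-6$. It fixes the radical of this form pointwise. Therefore, every product of the $R_s$ has a self-reciprocal characteristic polynomial on $\ker\pi$.

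Now, write $M=\sigma_{s_1}\cdots\sigma_{s_l}$ and set $w=R_{s_1}\cdots R_{s_l}$. Then, $\chi_w$ is $\chi_M$ times a self-reciprocal polynomial, and Theorem~\ref{thm:char}~$(a)$ applies. For the last assertion, take $M$ to be a companion matrix.
\end{proof}

\section{Algebraic entropies}\label{sec:entropy}
In this section, we compute both entropies of the loops $\gamma_w$. The degree of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. The degree of $\varphi^a_\gamma$ or $\varphi^x_\gamma$ is the largest degree of the image of a variable. The \emph{algebraic entropies} \cite{BV99} of a loop $\gamma$ are
\[
\cE^a(\gamma)=\limsup_{q\to\infty}\frac1q\log\deg(\varphi_\gamma^a)^q,\qquad
\cE^x(\gamma)=\limsup_{q\to\infty}\frac1q\log\deg(\varphi_\gamma^x)^q .
\]
We denote by $C_q$, $C_q^-$, $G_q$ and $F_{(q)}$ the matrices $C$, $C^-$, $G$ and $F$ of the sequence $\gamma^q$. We begin with two general lemmas.

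\begin{lemma}\label{lem:degree}
For every mutation loop $\gamma$, we have
\[
\log\gr(G_q)\leq\cE^a(\gamma)\leq\log\gr(F_{(q)})\leq\cE^x(\gamma)\leq\log\max\{\gr(C_q),\gr(F_{(q)})\}.
\]
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:facts}~$(a)$, no terms cancel in $x_j'=x^{\bg_j}F_j(\hat y)$, and the monomial $x^{\bg_j}$ occurs in it. This gives the first inequality. It also shows that $|g_{ij}+d_{ij}|$ is bounded by a constant multiple of $\|F\|$. By Proposition~\ref{prop:facts}~$(d)$, we get $\|G_q\|=O(1+\|F_{(q)}\|)$, and the second inequality follows.

The last inequality follows from $y_j'=y^{\bc_j}\prod_iF_i^{b_{ij}}$. By Proposition~\ref{prop:facts}~$(a)$ and $(e)$, the polynomials $F_i$ are coprime to each other and to every monomial. So, there is no cancellation in this product. Since $B$ has no zero row, each $F_i$ occurs in some $y_j'$. This gives the third inequality.
\end{proof}

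\begin{lemma}[{cf.\ \cite{FG19}}]\label{lem:Frec}
Consider a mutation at $k$ from a seed with matrices $C$, $C^-$ and $F$, and let $F'=(\bff_j')$ be the new $F$-matrix. For either sign $\varepsilon$, we have
\begin{equation}\label{eq:Frec}
F'=F\check E_{k,\varepsilon}+\bigl([-\varepsilon C]_++[\varepsilon C^-]_+\bigr)^{\bullet k}.
\end{equation}
Moreover, $\pm\bc_k\leq\bff_k+\bff_k'$.
\end{lemma}
\begin{proof}
Let $(b_{ij})$ be the exchange matrix of this seed. Taking degrees in the recursion of Proposition~\ref{prop:facts}~$(a)$, we obtain
\[
\bff_k+\bff_k'=\max\Bigl([\bc_k]_++\sum_i[b_{ik}]_+\bff_i,\ \ [-\bc_k]_++\sum_i[-b_{ik}]_+\bff_i\Bigr).
\]
This implies the last claim. By Proposition~\ref{prop:facts}~$(c)$, the first argument minus the second is $\bc_k^-$. Hence, the maximum equals $[-\varepsilon\bc_k]_++\sum_i[-\varepsilon b_{ik}]_+\bff_i+[\varepsilon\bc_k^-]_+$. Since $\check E_{k,\varepsilon}=E_{k,\varepsilon}^\top$, this is \eqref{eq:Frec}.
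\end{proof}

\begin{theorem}\label{thm:entropy}
For every $w\in\cW(A)$, we have
\[
\cE^a(\gamma_w)=\log\rho(w^{-1}),\qquad \cE^x(\gamma_w)=\log\max\{\rho(w),\rho(w^{-1})\}.
\]
\end{theorem}
\begin{proof}
Write $\gamma=\gamma_w$. First, we compute $\cE^a$. By Lemma~\ref{lem:kernel}~$(c)$, the Laurent polynomial $(\varphi_\gamma^a)^q(x_i)$ has degree $(w^{-q}\alpha_s)_i$ in the grading $\alpha_s$. Hence, $\cE^a(\gamma)\geq\log\rho(w^{-1})$.

For $\beta=\sum_t\beta_t\alpha_t^\vee$, set $W^\beta=\prod_tW_t^{\beta_t}$. By \eqref{eq:scaling} and Lemma~\ref{lem:cartan}, we have $\varphi_\gamma^a(W^\beta)=W^{w\beta}$. Moreover, for each $i$, there is $\beta$ such that $\varphi^a_\gamma(x_i)=x_iW^{\beta}$. Therefore,
\[
(\varphi_\gamma^a)^q(x_i)=x_i\,W^{(1+w+\dots+w^{q-1})\beta}.
\]
The pairing $\langle\alpha_s^\vee,\alpha_t\rangle=a_{st}$ is invariant under $\cW(A)$, and its left and right kernels are fixed pointwise. So, the spectral radius of $w$ on the coroot lattice is $\rho(w^{-1})$. This gives $\cE^a(\gamma)\leq\log\rho(w^{-1})$.

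Next, we compute $\cE^x$. We have $(\varphi_\gamma^x)^q(y^{\alpha_s})=y^{w^q\alpha_s}$, so $\cE^x(\gamma)\geq\log\rho(w)$. Lemma~\ref{lem:degree} gives $\cE^x(\gamma)\geq\cE^a(\gamma)$. It remains to prove the upper bound.

The map $T_\gamma$ is Lipschitz, and it fixes $L$ pointwise. Hence, $\|T_\gamma(\bu)-\bu\|\leq c\operatorname{dist}(\bu,L)$ for some constant $c$. Fix any $R>\rho(w)$. By Lemma~\ref{lem:kernel}~$(c)$, the map induced by $T_\gamma$ on $\R^N/L$ is dual to $M_\gamma$. So, $\operatorname{dist}(T_\gamma^q(\bu),L)=O(R^q)$, and then $\|T_\gamma^q(\bu)\|=O(R^q)$. Taking $\bu=\pm\be_i^\top$, we see that $C_q$ and $C_q^-$ are $O(R^q)$. The same bound holds at the intermediate steps of the next copy of $\gamma$.

Now, we apply \eqref{eq:Frec} along this copy, with the signs which define $E_0$ in Theorem~\ref{thm:char}~$(b)$. We obtain
\[
F_{(q+1)}=F_{(q)}\check E_0+O(R^q).
\]
Since $\rho(\check E_0)=\rho(w^{-1})$, this implies $\gr(F_{(q)})\leq\max\{R,\rho(w^{-1})\}$. Letting $R$ tend to $\rho(w)$, we conclude by Lemma~\ref{lem:degree}.
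\end{proof}

\begin{example}
For the loop in Example~\ref{ex:main} with $k=1$, we have $\cE^a=\log2.91\ldots$ and $\cE^x=\log3.49\ldots$. For its inverse, both entropies are $\log3.49\ldots$. Thus, the $\mathcal A$-entropy of a mutation loop can also differ from that of its inverse.
\end{example}

\section{Tropical signs corresponding to Coxeter elements}\label{sec:signs}
In this section, we determine the tropical signs of the positive orthant along all powers of a Coxeter element. We assume that $Q(A)$ is minimal and that $k_{st}\geq2$ for all adjacent $s,t$. Then, every vertex is joined to some other cycle, and every nonzero entry between two cycles satisfies $|b_{ij}b_{ji}|\geq4$. This is the inequality on which the induction in \cite{AC25} is based.

Let $w=r_{s_1}\cdots r_{s_n}$, where $(s_1,\dots,s_n)$ is an ordering of $1,\dots,n$, and let $\gamma_w=\gamma_{s_1}\cdots\gamma_{s_n}$. We extend the ordering periodically by $s_{\tau+n}=s_\tau$.

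\begin{theorem}\label{thm:green}
For every $\bu\in\R^N_{>0}$, all tropical signs along the infinite sequence $\gamma_{s_1}\gamma_{s_2}\cdots$ are positive. In particular, $\gamma_w$ is sign-stable on $\R^N_{>0}$, and its stable matrix $E_+$ satisfies $C_q=E_+^q$ for all $q\geq0$.
\end{theorem}

As in \cite{AC25}, the statement on signs has to be strengthened by inequalities before it can be proved by induction. Fix $\bu\in\R^N_{>0}$. For $\tau\geq1$, let $\bz^\tau$ be the vector of coordinates on $Z_{s_\tau}$ just before the $\tau$th loop $\gamma_{s_\tau}$ is applied. For a vector $\bz$ on $Z_s$ and for $t\neq s$, define
\[
(S\bz)_i=z_{i+1}\quad(i\in Z_s),\qquad (H_{ts}\bz)_j=\sum_{i\in Z_s}h_j(i)z_{i+1}\quad(j\in Z_t),
\]
where $h_j$ is the height function of $j$ on $Z_s$. The matrices $H_{ts}$ are nonnegative. We set
\[
\Gamma^\tau=\sum_{\max(0,\tau-n)<\sigma<\tau}H_{s_\tau s_\sigma}\bz^\sigma .
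\]

\begin{lemma}\label{lem:ineq}
For every $\tau\geq1$, the following statements hold.
\begin{enumerate}
\item[$(1)_\tau$] All entries of $\bz^\tau$ are positive.
\item[$(2)_\tau$] We have $2\bz^\tau\geq\Gamma^\tau$.
\item[$(3)_\tau$] If $\tau>n$, then $\bz^\tau\geq S\bz^{\tau-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:green} and Lemma~\ref{lem:ineq}]
First, we show that
\begin{equation}\label{eq:four}
\sum_{s\neq t}H_{ts}H_{st}\bz\geq4S\bz\qquad\text{for every $\bz\geq0$ on $Z_t$}.
\end{equation}
Let $j\in Z_t$. The row of $j$ is nonzero on some $Z_s$ with $s\neq t$, and its entries there add up to zero. So, there is $i\in Z_s$ with $b_{ji}\leq-2$. Then,
\[
h_j(i-1)=h_j(i)-b_{ji}\geq2,\qquad h_i(j)=h_i(j-1)+b_{ij}\geq2 .
\]
Hence, $(H_{ts}H_{st}\bz)_j\geq h_j(i-1)h_i(j)z_{j+1}\geq4z_{j+1}$, which proves \eqref{eq:four}.

Now, suppose that the three statements hold for all $\sigma<\tau$, and set $t=s_\tau$. By $(1)_\sigma$, each of the earlier loops acts as in Lemma~\ref{lem:cycle}~$(b)$. If $\tau\leq n$, this gives $\bz^\tau=\bu|_{Z_t}+\Gamma^\tau$, and the claims follow. If $\tau>n$, it gives
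\[
\bz^\tau=\Gamma^\tau-S\bz^{\tau-n}.
\]
For $\tau-n<\sigma<\tau$, the statement $(2)_\sigma$ implies $2\bz^\sigma\geq H_{s_\sigma t}\bz^{\tau-n}$. In this range, $s_\sigma$ takes every value other than $t$ exactly once. Thus, \eqref{eq:four} gives $\Gamma^\tau\geq2S\bz^{\tau-n}$. Therefore,
\[
\bz^\tau\geq\tfrac12\Gamma^\tau\geq S\bz^{\tau-n}.
\]
Together with $(1)_{\tau-n}$, this proves $(1)_\tau$, $(2)_\tau$ and $(3)_\tau$. Lastly, Theorem~\ref{thm:green} follows from $(1)_\tau$ and Lemma~\ref{lem:cycle}~$(b)$.
\end{proof}

\begin{corollary}\label{cor:green}
We have $\rho(E_+)=\rho(w)$ and $\rho(\check E_+)=\rho(w^{-1})$. In particular, for the loop in Example~\ref{ex:main} with $k=2$, we have $\rho(E_+)>29$ and $\rho(\check E_+)<23$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:char}~$(a)$ gives $\rho(E_+)\geq\rho(w)$ and $\rho(\check E_+)\geq\rho(w^{-1})$. Since $G_q=\check E_+^q$, Lemma~\ref{lem:degree} and Theorem~\ref{thm:entropy} give $\rho(\check E_+)\leq\rho(w^{-1})$. Since $C_q=E_+^q$, the bound on $C_q$ in the proof of Theorem~\ref{thm:entropy} gives $\rho(E_+)\leq\rho(w)$.
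\end{proof}

\section{Loops which are sign-stable on both orthants}\label{sec:stable}
In this section, $B$ is the exchange matrix of any connected quiver with at least two vertices. We show how much of the entropy formula of \cite{IK21} can be obtained without Conjecture~\ref{conj}.

\begin{theorem}\label{thm:stable}
Let $\gamma$ be a mutation loop which is sign-stable on $\Ocan$, with stable matrix $E$.
\begin{enumerate}
\item[$(a)$] We have $\rho(E)\leq\rho(\check E)$ and $\cE^a(\gamma)=\cE^x(\gamma)=\log\rho(\check E)$.
\item[$(b)$] If the reversed loop $\bar\gamma$ is also sign-stable on $\Ocan$, then $\rho(E)=\rho(\check E)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(a)$ The tropical signs are constant on each of the two open orthants. So, there is $q_0$ such that both orthants have the stable signs after $q_0$ copies of $\gamma$. For $q\geq q_0$, we have $C_q=C_{q_0}E^{q-q_0}$ and $G_q=G_{q_0}\check E^{q-q_0}$. Since $C_{q_0}$ is invertible, $\gr(C_q)=\rho(E)$ and $\gr(G_q)=\rho(\check E)$.

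Consider a mutation at $k$ after the first $q_0$ copies, with stable sign $\varepsilon$. For $\bu\in\R^N_{>0}$, both $\bu\bc_k$ and $(-\bu)\bc_k^-$ have sign $\varepsilon$. Hence, $\varepsilon\bc_k\geq0$ and $\varepsilon\bc_k^-\leq0$, and the last term of \eqref{eq:Frec} vanishes. It follows that
\[
F_{(q)}=F_{(q_0)}\check E^{q-q_0}.
\]
Thus, for any $R>\rho(\check E)$, all $F$-matrices along the $q$th copy of $\gamma$ are $O(R^q)$. By the last claim of Lemma~\ref{lem:Frec}, so are the $c$-vectors at which we mutate. A mutation at $k$ changes each column of $C$ by a bounded multiple of $\bc_k$. Summing over all steps, we get $C_q=O(R^q)$. Therefore, $\rho(E)\leq\rho(\check E)$. Now, both ends of the chain in Lemma~\ref{lem:degree} equal $\log\rho(\check E)$.

$(b)$ Let $\bar E$ be the stable matrix of $\bar\gamma$. By Proposition~\ref{prop:facts}~$(b)$, the map $T_{\bar\gamma}^q$ is given by $C_q^{-1}$ on the negative orthant. So, $C_q^{-1}=C_{q_1}^{-1}\bar E^{q-q_1}$ for some $q_1$ and all $q\geq q_1$. Comparing growth rates, we obtain $\rho(\bar E)=\rho(\check E)$ and $\rho(\bar E^{-1})=\rho(E)$. Then, $(a)$ for $\bar\gamma$ gives $\rho(\check E)\leq\rho(E)$.
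\end{proof}

\begin{remark}
Two points are not settled here. First, we do not know whether Conjecture~\ref{conj} can fail for a quiver with fewer than $8$ vertices. Second, we do not know whether it can fail for a loop which is sign-stable on all of $\Ocan$. In particular, we do not know whether the assumption on $\bar\gamma$ in Theorem~\ref{thm:stable}~$(b)$ is needed. The loop of Example~\ref{ex:main} with $k=2$ is sign-stable on the positive orthant, but by Theorem~\ref{thm:stable}~$(a)$ it is not sign-stable on $\Ocan$.
\end{remark}

\end{document}
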